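\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^1}
\newcommand{\pb}{\overline p}
\newcommand{\qb}{\overline q}
\newcommand{\ob}{\overline\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\V}{\mathcal V^H_{II}}

\begin{document}

\title[A short proof of the Bernstein theorem in $\HH$]{A short proof of
the Bernstein theorem for stable noncharacteristic surfaces in $\HH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danielli, Garofalo, Nhieu and Pauls, and independently Hurtado, Ritor\'e
and Rosales, showed that a stable complete embedded $C^2$ minimal surface
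without characteristic points in the first Heisenberg group is a vertical
plane. We give a short proof from the definitions. Along each ruling of
the surface, the perimeter density is a positive polynomial $Q$ of degree
at most two. A deformation with speed $1/Q$ cancels the square in the
second variation. Stability therefore makes $Q$ concave, and hence
constant.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{S:intro}

Bernstein's theorem \cite{B} asserts that an entire minimal graph in
$\R^3$ is a plane. Such graphs are stable, and do Carmo and Peng
\cite{dCP} and Fischer-Colbrie and Schoen \cite{FS} found that stability
alone accounts for this rigidity.

\begin{Thm}
Apart from the planes, no complete orientable minimal surface in $\R^3$
is stable.
\end{Thm}

This note concerns the counterpart of that result in the Heisenberg group
$\HH$. Throughout, a \emph{surface} is connected, embedded, of class $C^2$
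and without boundary. It is \emph{minimal} if its horizontal mean
curvature is zero, and a \emph{vertical plane} is a set
$\{ax+by=c\}$ with $(a,b)\ne(0,0)$. The remaining terms are explained in
Section \ref{S:def}.

Away from its characteristic points, a minimal surface in $\HH$ is ruled
by horizontal lines \cite{CHMY,GP}. There are many complete examples with
no characteristic points, among them the graph $x=yt$ and the catenoid
\begin{equation}\label{cat}
x^2+y^2-4t^2=1.
\end{equation}
Danielli, Garofalo and Nhieu \cite{DGN2} discovered that the first of
these is unstable. Rigidity under stability was then proved for two
classes of graphs.

\begin{Thm}[\cite{BSV}, \cite{DGNP1}]
Let $S\subset\HH$ be a stable minimal surface with empty characteristic
locus. If $S$ is an entire intrinsic graph, or an entire Euclidean graph
over a plane, then it is a vertical plane.
\end{Thm}

Danielli, Garofalo, Nhieu and Pauls \cite{DGNP2} replaced the graph
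hypothesis by completeness, and their result is Theorem \ref{T:C} below.
It was found independently by Hurtado, Ritor\'e and Rosales
\cite[Theorem 4.7]{HRR}, who also treated immersed surfaces and surfaces
with characteristic points. Later work lowered the regularity assumptions
\cite{GaR,NS,GiR,NSV}. The analogous statement fails in $\mathbb H^n$ for
every $n\ge2$ \cite{GV}.

Our aim is a simpler proof of Theorem \ref{T:C}. It depends on the sign of
a single function.

\begin{Def}\label{D:twist}
Let $S$ have empty characteristic locus. Let $\nu$ be its horizontal unit
normal, $Z$ the horizontal tangent vector obtained by turning $\nu$
clockwise through a right angle, and $Y$ the tangent vector of the form
$T-\ob\nu$. The \emph{twist} of $S$ is
\[
\kappa=\langle Y\nu,Z\rangle,
\]
where $Y$ acts on the coefficients of $\nu$ in the frame $X_1,X_2$.
\end{Def}

\begin{MThm}\label{T:A}
A complete minimal surface with empty characteristic locus is unstable if
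its twist is positive at some point.
\end{MThm}

\begin{MThm}\label{T:B}
A complete minimal surface with empty characteristic locus is a vertical
plane if its twist is nowhere positive.
\end{MThm}

Together these give the theorem of \cite{DGNP2}.

\begin{MThm}[of Bernstein type]\label{T:C}
Let $S\subset\HH$ be a complete embedded $C^2$ minimal surface without
boundary and with empty characteristic locus. Then $S$ is stable if and
only if it is a vertical plane.
\end{MThm}

The argument runs as follows. If $r$ is arc length on the rulings and $s$
labels them, the perimeter element is $Q\,dr\,ds$, where $Q>0$ and
$Q_{rr}=\kappa(s)$. Expanding the length of one vector in the plane shows
that the second variation in the direction $\psi\nu$ is
\begin{equation}\label{key}
\iint\bigg\{\frac{\big((Q\psi)_r\big)^2}{Q}-Q_{rr}\,\psi^2\bigg\}\,dr\,ds.
\end{equation}
The square vanishes for $\psi=1/Q$. So, after a cutoff, stability forces
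$Q$ to be concave on each ruling, and a positive concave function on $\R$
is constant.

The proofs in \cite{BSV,DGNP2,HRR,GaR} use the second variation in its
Hardy form. In the present coordinates this is
\begin{equation}\label{hardy}
\iint\bigg\{Q\psi_r^2-\frac{2QQ_{rr}-Q_r^2}{Q}\,\psi^2\bigg\}\,dr\,ds,
\end{equation}
which differs from \eqref{key} by an integration by parts. In
\cite{DGNP2} it is deduced from the general formula of \cite{DGN1}, after
constructing a $C^3$ seed curve and rewriting a strip of $S$ as an
intrinsic graph. It is then tested on a mollified and truncated
$Q^{-1/2}$, and the limits of two competing integrals are evaluated and
compared. The proof in \cite{HRR} avoids graphs. It uses instead a second
variation along Riemannian geodesics, Jacobi fields, a divergence theorem
for fields that are not $C^1$, and a computation of the stability operator
on the length of the horizontal part of the unit normal. None of these
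steps is needed here, and our proof quotes no result on surfaces in $\HH$.

Several ingredients do come from earlier work. The ruling is due to
\cite{CHMY,GP}, and the quadratic $Q$ appears in \cite{BSV,DGNP2,HRR}. The
idea of concentrating a variation near one ruling and the calibration of
vertical planes are taken from \cite{BSV}. The square in \eqref{key} is
already visible in the second variation of an intrinsic graph as recorded
in \cite[Section 2]{NS}, where it is attributed to \cite{MSV}. What appears
to be new is to keep that square, to cancel it with $1/Q$, and to conclude
by concavity.

\section{\textbf{Definitions}}\label{S:def}

We write the points of $\HH$ as $g=(z,t)$ with $z=(x,y)\in\R^2$, and put
$z\wedge w=z_1w_2-z_2w_1$. The group law is
$(z,t)*(w,\tau)=(z+w,\,t+\tau+\frac12z\wedge w)$. The left-invariant
fields
\[
X_1=\partial_x-\tfrac y2\,\partial_t,\qquad
X_2=\partial_y+\tfrac x2\,\partial_t,\qquad T=\partial_t
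\]
are declared orthonormal. We identify $w\in\R^2$ with the \emph{horizontal}
vector $w_1X_1+w_2X_2$ and abbreviate $g*(w,0)$ to $g*w$. Note that $g*w$
is also the Euclidean sum of the point $g$ and the vector
$w_1X_1(g)+w_2X_2(g)$.

A curve $(z,t)$ has velocity $z'+(t'-\frac12z\wedge z')T$. Applying this to
$g*w=(z+w,t+\frac12z\wedge w)$ gives the following rule for $C^1$ curves
$g$ in $\HH$ and $w$ in $\R^2$:
\begin{equation}\label{rule}
g'=v+cT\quad\Longrightarrow\quad
(g*w)'=v+w'+\big(c+(v+\tfrac12w')\wedge w\big)\,T.
\end{equation}

Let $S$ be a surface with a local normal field $N=pX_1+qX_2+\omega T$, and
put $W=\sqrt{p^2+q^2}$. The \emph{characteristic locus} is the set
$\{W=0\}$, and from now on we assume that it is empty. Set
$(\pb,\qb,\ob)=(p,q,\omega)/W$ and
\[
\nu=(\pb,\qb),\qquad Z=(\qb,-\pb),\qquad Y=T-\ob\nu .
\]
These fields are $C^1$, and $Z\wedge\nu=1$. The vector $\nu+\ob T$ is
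normal to $S$, and $Z,Y$ span the tangent plane. Since $\nu$ and $Z$ are
orthonormal, Definition \ref{D:twist} gives
\begin{equation}\label{frenet}
Y\nu=\kappa Z,\qquad YZ=-\kappa\nu,
\end{equation}
with $\kappa$ continuous. Reversing $N$ changes the signs of $\nu$, $Z$
and $\ob$, but not $Y$ or $\kappa$. We need not assume $S$ orientable: the
sign is chosen continuously along the curves and rectangles that we use.

We call $S$ \emph{complete} if it is complete for its induced Riemannian
metric. This holds, in particular, when $S$ is closed in $\HH$.

The \emph{horizontal mean curvature} is $\mathcal H=X_1\pb+X_2\qb$, where
$\nu$ is extended as a unit field near $S$. From
$\pb X_i\pb+\qb X_i\qb=0$ we get $Z\pb=\qb\mathcal H$ and
$Z\qb=-\pb\mathcal H$. Thus
\begin{equation}\label{min}
Z\nu=0\quad\text{on a minimal surface.}
\end{equation}

The \emph{horizontal perimeter} is $P_H=\int W|N|^{-1}d\sigma$, where
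$d\sigma$ is Riemannian area. Let $\Phi(r,s)$ be a $C^1$ parametrization,
and write $\Phi_r=v_1+c_1T$ and $\Phi_s=v_2+c_2T$ with $v_1,v_2$
horizontal. Taking $N=\Phi_r\times\Phi_s$, so that $d\sigma=|N|\,dr\,ds$,
we obtain
\begin{equation}\label{per}
P_H=\iint|c_2v_1-c_1v_2|\,dr\,ds.
\end{equation}

For $\mathcal X=aX_1+bX_2+cT$ with $a,b,c$ compactly supported in $S$, let
\[
\V(S;\mathcal X)=\frac{d^2}{d\la^2}\,P_H(S+\la\mathcal X)\Big|_{\la=0},
\]
the perimeter being computed over a compact piece that contains the
support. As in \cite{DGNP2}, a minimal surface is \emph{stable} if
$\V(S;\mathcal X)\ge0$ whenever $a,b,c\in C^2_0(S)$.

The inequality then holds for $a,b,c\in C^1_0(S)$ as well. Indeed, in a
chart, the integrand \eqref{per} of $S+\la\mathcal X$ is the length of a
vector that is nonzero at $\la=0$ and is a polynomial, with continuous
coefficients, in $\la a,\la b,\la c$ and their first derivatives. Hence
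$\V$ is the integral of a quadratic form, with continuous coefficients, in
$a,b,c$ and their first derivatives. It therefore passes to the limit when
$C^1_0$ functions are approximated in $C^1$ by $C^2_0$ functions supported
in a fixed compact set.

\section{\textbf{The second variation of the horizontal perimeter along
the rulings}}\label{S:var}

Let $S$ be a complete minimal surface with empty characteristic locus, and
fix $g_0\in S$. Let $\gamma:J\to S$ be an integral curve of $Y$ on an open
interval $J\ni0$, with $\gamma(0)=g_0$. We write $\nu(s)$, $Z(s)$,
$\ob(s)$, $\kappa(s)$ for the values at $\gamma(s)$, and define on
$\R\times J$
\[
\Phi(r,s)=\gamma(s)*\big(rZ(s)\big),\qquad
Q(r,s)=1+\ob(s)\,r+\tfrac12\kappa(s)\,r^2 .
\]
The map $\Phi$ is $C^1$. The function $Q$ is only continuous in $s$, and it
will never be differentiated in that variable.

\begin{Lem}\label{L:ruled}
The map $\Phi$ takes values in $S$, the horizontal unit normal at
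$\Phi(r,s)$ is $\nu(s)$, and
\begin{equation}\label{dPhi}
\Phi_r=Z,\qquad \Phi_s=-Q_r\,\nu+Q\,T,\qquad Q>0.
\end{equation}
For each $L>0$ there is $\eps>0$ such that $\Phi$ is a $C^1$
diffeomorphism from $(-L,L)\times(-\eps,\eps)$ onto an open subset of $S$.
\end{Lem}

\begin{proof}[\textbf{Proof}]
By \eqref{min}, the coefficients of $\nu$ and $Z$ are constant along the
integral curves of $Z$. The integral curve starting at $\gamma(s)$ is
therefore the line $r\mapsto\Phi(r,s)$. It has unit speed, so by
completeness it remains in $S$ for all $r\in\R$.

We have $\gamma'=-\ob\nu+T$, and $Z'(s)=-\kappa\nu$ by \eqref{frenet}.
Rule \eqref{rule} with $w=rZ(s)$ gives
\[
\Phi_s=-(\ob+\kappa r)\,\nu
+\big(1-(\ob+\tfrac12\kappa r)\,r\;\nu\wedge Z\big)\,T=-Q_r\,\nu+Q\,T .
\]
This vector is tangent to $S$, so it is orthogonal to
$\nu+\ob(\Phi)\,T$. That is, $Q_r=\ob(\Phi)\,Q$. Since $Q(0,s)=1$, this
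linear equation shows that $Q>0$.

It follows that $\Phi$ is a local diffeomorphism into $S$. Suppose that it
were injective on no rectangle $(-L,L)\times(-\eps,\eps)$. Letting
$\eps\to0$, we would find pairs of distinct points with equal images,
converging to two points of $[-L,L]\times\{0\}$. The two limits coincide,
because $\Phi(\cdot,0)$ is injective. This contradicts local injectivity.
\end{proof}

\begin{Pro}\label{P:sv}
Let $L,\eps$ be as in Lemma \ref{L:ruled}, and regard
$\psi\in C^1_0\big((-L,L)\times(-\eps,\eps)\big)$ as a function on $S$.
Then
\begin{equation}\label{sv}
\V(S;\psi\nu)=\iint\bigg\{\frac{\big((Q\psi)_r\big)^2}{Q}
-\kappa(s)\,\psi^2\bigg\}\,dr\,ds.
\end{equation}
\end{Pro}

\begin{proof}[\textbf{Proof}]
The deformed piece of surface is parametrized by
$\Phi^\la=\Phi*(\la\psi\nu)$. Since $\nu_r=0$ and $\nu_s=\kappa Z$,
formulas \eqref{rule} and \eqref{dPhi} give
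\begin{align*}
\Phi^\la_r&=Z+\la\psi_r\,\nu+\la\psi\,T,\\
\Phi^\la_s&=\la\kappa\psi\,Z+(\la\psi_s-Q_r)\,\nu
+\big(Q+\tfrac12\la^2\kappa\psi^2\big)\,T.
\end{align*}
The vector in \eqref{per} is thus
\[
c_2v_1-c_1v_2=\big(Q-\tfrac12\la^2\kappa\psi^2\big)\,Z
+\big(\la(Q\psi)_r+O(\la^2)\big)\,\nu .
\]
As $Q>0$, its length is
\[
Q+\frac{\la^2}{2}\bigg\{\frac{\big((Q\psi)_r\big)^2}{Q}
-\kappa\psi^2\bigg\}+O(\la^3),
\]
uniformly on the support of $\psi$. Integration gives \eqref{sv}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T:A}: Positive twist implies
instability}}\label{S:A}

Suppose that $\kappa(g_0)>0$, and use the notation of Section \ref{S:var}.
The polynomial $Q_0=Q(\cdot,0)$ is positive on $\R$, so it has a minimum
$m>0$. Fix $\eta\in C_0^\infty(-1,1)$ with $\eta=1$ on
$[-\frac12,\frac12]$. For $L\ge2$ put
\[
u(r)=\frac{\eta(r/L)}{Q_0(r)},\qquad
I(s)=\int_{-L}^{L}\bigg\{\frac{\big((Qu)_r\big)^2}{Q}
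-\kappa(s)\,u^2\bigg\}\,dr .
\]
On the line $s=0$ we have $Qu=\eta(r/L)$, and hence
\[
I(0)\le\frac1{mL}\int_{-1}^1(\eta')^2
-\kappa(g_0)\int_{-1}^1\frac{dr}{Q_0(r)^2}.
\]
Fix $L$ so large that the right-hand side is negative. Since $Q$, $Q_r$
and $\kappa$ are continuous, so is $I$. We may thus take the number $\eps$
of Lemma \ref{L:ruled} so small that $I<0$ on $(-\eps,\eps)$. For any
nonzero $\chi\in C_0^\infty(-\eps,\eps)$, Proposition \ref{P:sv} with
$\psi=u(r)\chi(s)$ gives
\[
\V(S;\psi\nu)=\int_{-\eps}^{\eps}\chi(s)^2\,I(s)\,ds<0 .
\]
The field $\psi\nu$ has coefficients in $C^1_0(S)$, so $S$ is unstable by
the last paragraph of Section \ref{S:def}. \qed

\section{\textbf{Proof of Theorem \ref{T:B}: Surfaces without positive
twist are vertical planes}}\label{S:B}

\subsection{The twist of the catenoid}
As an illustration, consider the surface \eqref{cat}. There one may take
$(p,q,\omega)=(x+2yt,\,y-2xt,\,-4t)$, so that $W=1+4t^2$. At $g_0=(1,0,0)$
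we find $Y=T$, $Z=(0,-1)$ and $Y\nu=(0,-2)$. Hence $\kappa(g_0)=2$ and
$Q_0=1+r^2$. The catenoid is destabilized by pushing it along $\nu$ near
one ruling, with a truncation of the speed $1/(1+r^2)$.

\subsection{Proof of Theorem \ref{T:B}}
Suppose that $\kappa\le0$ on $S$, and let $g_0\in S$. The polynomial
$1+\ob(g_0)r+\frac12\kappa(g_0)r^2$ is concave, and it is positive on $\R$
by Lemma \ref{L:ruled}. It is therefore constant, and $\ob(g_0)=0$.

Since $g_0$ was arbitrary, the unit field $T=Y$ is everywhere tangent to
$S$. By completeness, $S$ contains the vertical line through each of its
points. The vertical lines through the points of the horizontal line
$\Phi(\R\times\{0\})$ fill a vertical plane $\Pi\subset S$. This plane is
closed in $S$, and it is open in $S$ because both are surfaces. As $S$ is
connected, $S=\Pi$. \qed

\begin{proof}[\textbf{Proof of Theorem \ref{T:C}}]
If $S$ is stable, then $\kappa\le0$ by Theorem \ref{T:A}, and $S$ is a
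vertical plane by Theorem \ref{T:B}.

Conversely, a vertical plane is complete, has no characteristic points,
and is minimal because $\nu$ has constant coefficients. Extend $\nu$ to
$\HH$ with the same coefficients. The extension is divergence free, since
$X_1$ and $X_2$ are. Let $D\subset S$ be a closed disk containing the
support of $\mathcal X$ in its interior. By Stokes' theorem, the flux of
$\nu$ through $D+\la\mathcal X$ does not depend on $\la$. Since
$|\langle\nu,N\rangle|\le W$ for the normal $N$ of $D+\la\mathcal X$, this
flux is at most $P_H(D+\la\mathcal X)$, with equality at $\la=0$. So the
perimeter has a minimum at $\la=0$, and $\V(S;\mathcal X)\ge0$.
\end{proof}

\begin{thebibliography}{DGNP2}

\bibitem[BSV]{BSV} V. Barone Adesi, F. Serra Cassano and D. Vittone,
\emph{The Bernstein problem for intrinsic graphs in Heisenberg groups and
calibrations}, Calc. Var. Partial Differential Equations \textbf{30}
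(2007), 17--49.

\bibitem[B]{B} S. Bernstein, \emph{\"Uber ein geometrisches Theorem und
seine Anwendung auf die partiellen Differentialgleichungen vom
elliptischen Typus}, Math. Z. \textbf{26} (1927), 551--558.

\bibitem[CHMY]{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang,
\emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) \textbf{4} (2005), 129--177.

\bibitem[DGN1]{DGN1} D. Danielli, N. Garofalo and D. M. Nhieu,
\emph{Sub-Riemannian calculus on hypersurfaces in Carnot groups}, Adv.
Math. \textbf{215} (2007), 292--378.

\bibitem[DGN2]{DGN2} D. Danielli, N. Garofalo and D. M. Nhieu, \emph{A
notable family of entire intrinsic minimal graphs in the Heisenberg group
which are not perimeter minimizing}, Amer. J. Math. \textbf{130} (2008),
317--339.

\bibitem[DGNP1]{DGNP1} D. Danielli, N. Garofalo, D. M. Nhieu and S. D.
Pauls, \emph{Instability of graphical strips and a positive answer to the
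Bernstein problem in the Heisenberg group $\HH$}, J. Differential Geom.
\textbf{81} (2009), 251--295.

\bibitem[DGNP2]{DGNP2} D. Danielli, N. Garofalo, D. M. Nhieu and S. D.
Pauls, \emph{Stable complete embedded minimal surfaces in $\HH$ with empty
characteristic locus are vertical planes}, arXiv:0903.4296. Published as
\emph{The Bernstein problem for embedded surfaces in the Heisenberg group
$\HH$}, Indiana Univ. Math. J. \textbf{59} (2010), 563--594.

\bibitem[dCP]{dCP} M. do Carmo and C. K. Peng, \emph{Stable complete
minimal surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. (N.S.)
\textbf{1} (1979), 903--906.

\bibitem[FS]{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of
complete stable minimal surfaces in $3$-manifolds of non-negative scalar
curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem[GaR]{GaR} M. Galli and M. Ritor\'e, \emph{Area-stationary and
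stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group
$\HH$}, Adv. Math. \textbf{285} (2015), 737--765.

\bibitem[GP]{GP} N. Garofalo and S. D. Pauls, \emph{The Bernstein problem
in the Heisenberg group}, arXiv:math/0209065.

\bibitem[GiR]{GiR} G. Giovannardi and M. Ritor\'e, \emph{The Bernstein
problem for $(X,Y)$-Lipschitz surfaces in three-dimensional sub-Finsler
Heisenberg groups}, arXiv:2105.02179.

\bibitem[GV]{GV} G. Giovannardi and S. Verzellesi, \emph{The Bernstein
problem in higher dimensional Heisenberg groups}, arXiv:2610.13913.

\bibitem[HRR]{HRR} A. Hurtado, M. Ritor\'e and C. Rosales, \emph{The
classification of complete stable area-stationary surfaces in the
Heisenberg group $\HH$}, Adv. Math. \textbf{224} (2010), 561--600.

\bibitem[MSV]{MSV} R. Monti, F. Serra Cassano and D. Vittone, \emph{A
negative answer to the Bernstein problem for intrinsic graphs in the
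Heisenberg group}, Boll. Unione Mat. Ital. (9) \textbf{1} (2008), 709--727.

\bibitem[NS]{NS} S. Nicolussi and F. Serra Cassano, \emph{The Bernstein
problem for Lipschitz intrinsic graphs in the Heisenberg group},
arXiv:1809.04586.

\bibitem[NSV]{NSV} S. Nicolussi Golo, F. Serra Cassano and M. Vedovato,
\emph{The Bernstein problem for Sobolev intrinsic graphs in the Heisenberg
group}, arXiv:2508.13717.

\end{thebibliography}

\end{document}
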